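# Delay as a global suppressor of deterministic chaos in the "tank with liquid – electric motor" system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Miles–Krasnopolskaya system with a delayed action of the motor is studied analytically, without expanding the equations in the delay. For every tank we construct motors for which the system without delay has a strange attractor, while an arbitrarily small delay removes all chaos from the phase space. On a whole interval of delays, every solution tends to an equilibrium or to a single limit cycle. The energy of the waves on this cycle is asymptotically proportional to the delay.

## 1 Introduction

Resonant sloshing in a cylindrical tank is described by two coupled modes of the free surface (Miles [1]). When the motor that shakes the tank has limited power, its speed becomes a further unknown, and the system is non-ideal in the sense of Kononenko [2]. Krasnopolskaya and Shvets [3] derived the resulting five equations and found chaotic attractors in them numerically.

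Shvets and Seit-Dzhelil [4] added a delay in the action of the motor. They replaced the delayed term by its first-order Taylor polynomial and computed attractors for two parameter sets. In one set the delay creates chaos, and in the other it replaces a chaotic attractor by a limit cycle. Further computations concern two delays (Seit-Dzhelil and Shvets [5]) and the spherical pendulum (Horchakov and Shvets [6]). For the pendulum without delay, Donetskyi and Shvets [7] reduced the limit sets to three dimensions.

Following particular trajectories cannot show that chaos has left the whole phase space. Moreover, the Taylor approximation can miss chaotic regimes of the delay equation [5]. Here the disappearance of chaos is proved for the delay equation itself, for all initial data and for every tank. The existence of the chaos that disappears is also proved.

The chaotic part uses the Melnikov method for slowly varying oscillators (Wiggins and Holmes [8]) to locate an inclination flip. That such flips generate horseshoes and strange attractors is due to Homburg, Kokubu and Krupa [9] and Naudot [10]. We give the rescaling needed here, in the manner of Palis and Takens [11]. The regular part combines a Lyapunov function of Lur'e–Popov type with the small-delay reduction of Ryabov, Driver and Chicone [12].

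## 2 Main mathematical model

The system of [4] is

$$
\begin{aligned}
p_1'&=\alpha p_1-Uq_1+BJp_2, & q_1'&=\alpha q_1+Up_1+BJq_2+1,\\
p_2'&=\alpha p_2-Uq_2-BJp_1, & q_2'&=\alpha q_2+Up_2-BJq_1,\\
\beta'&=N_3-\mu_1q_1+N_1\beta ,
\end{aligned}\tag{1}
$$

where primes denote $d/d\tau$ and

$$U=\beta(\tau-\delta)+\tfrac A2(p_1^2+q_1^2+p_2^2+q_2^2),\qquad J=p_1q_2-p_2q_1 .$$

The $p_j,q_j$ are wave amplitudes, $\beta$ measures the shaft speed, and $\delta\ge0$ is the delay. A *tank* is any triple $(\alpha,A,B)$ with $\alpha<0$. A *motor* is a triple $(\mu_1,N_1,N_3)$ with $\mu_1>0$ and $N_1<0$.

The model of [5] also has $q_1(\tau-\rho)$ in the last equation. Taking $\beta(\tau+\rho)$ as the unknown turns it into (1) with delay $\delta+\rho$, so it is covered as well.

Put $\kappa=(\mu_1/2)^{1/3}$ and define $\varepsilon,n,\nu,d$ by

$$
\varepsilon=\frac{|\alpha|}{\kappa},\qquad N_1=n\alpha,\qquad N_3=n\nu|\alpha|\kappa,\qquad d=\frac{\kappa^2\delta}{|\alpha|}. \tag{2}
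$$

Let $t=\kappa\tau$, $z_j=\kappa(-p_j+iq_j)$ and $\omega=-\beta/\kappa$. Write $z_1=p+iq$, $E=|z_1|^2+|z_2|^2$ and $M=\operatorname{Im}(\bar z_1z_2)$. Then (1) becomes

$$
\begin{aligned}
\dot z_1&=(-\varepsilon+i\Omega)z_1-\hat BMz_2+i,\qquad \dot z_2=(-\varepsilon+i\Omega)z_2+\hat BMz_1,\\
\dot\omega&=2q-\varepsilon n(\omega+\nu),\qquad \Omega=\omega(t-\varepsilon d)-\hat AE .
\end{aligned}\tag{3}
$$

For a fixed tank, $\hat A=A/\mu_1$ and $\hat B=2B/\mu_1$ are constant multiples of $\varepsilon^3$. We take $\mu_1$ so large that $|\hat A|,|\hat B|\le\varepsilon^2$. With $I=E-\omega$,

$$
\dot E=2q-2\varepsilon E,\qquad \dot I=\varepsilon[n(\nu-I)+(n-2)E],\qquad \frac{d}{dt}|z_2|^2\le(|\hat B|E-2\varepsilon)|z_2|^2. \tag{4}
$$

The subspace $z_2=0$ is invariant. We call the restriction to it the *planar system*, and there write $z=z_1$.

## 3 Analytical results

A *strange attractor* means a compact invariant set that has a dense orbit with a positive Lyapunov exponent and whose basin has nonempty interior. Let $s_*\approx0.860$ be the root of $s\tan s=1$ in $(0,\pi/2)$, and put

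$$
r_*=\Big(\frac{1+s_*^2}{2}\Big)^{1/3},\qquad n_*=\frac{2-s_*^2}{4}\approx0.315,\qquad \nu_*=\frac{3(2+s_*^2)}{4n_*r_*}\approx6.83 .
$$

**Theorem 1 (chaos without delay).** *Fix a tank and a neighbourhood of $(n_*,\nu_*)$, and let $\delta=0$. For all sufficiently large $\mu_1$ outside a countable set, system (1) has:*

- *a hyperbolic horseshoe for a nonempty open set of $(n,\nu)$ in this neighbourhood;*
- *a strange attractor for a subset of positive measure of a smooth arc in this neighbourhood.*

**Theorem 2 (no chaos with delay).** *For every compact set $\mathcal P\subset(0,2)\times\mathbb R$ there are $C_1,C_2>0$ with the following property. Fix a tank, let $\mu_1$ be sufficiently large, let $(n,\nu)\in\mathcal P$, and let*

$$
C_1|\alpha|\,\mu_1^{-2/3}\le\delta\le C_2|\alpha|^{1/2}\mu_1^{-1/2}. \tag{5}
$$

*Then (1) has an asymptotically stable limit cycle $\Gamma$ and at most three equilibria. Every solution tends to $\Gamma$ or to an equilibrium. In particular, the topological entropy on the global attractor is zero.*

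*On $\Gamma$ one has $p_2=q_2=0$. As $\delta\mu_1^{2/3}\to\infty$ and $\delta\mu_1^{1/2}\to0$,*

$$
p_1^2+q_1^2=\frac{|N_1|\,\delta}{2\alpha^2}(1+o(1)),\qquad \beta=-\frac{\mu_1\delta}{2|\alpha|}(1+o(1)). \tag{6}
$$

Since $0<n_*<2$, the two theorems apply to the same motors.

**Corollary.** *For every tank and every $\delta_0>0$ there are a motor and an interval $[\delta_1,\delta_2]\subset(0,\delta_0)$, with $\delta_2/\delta_1$ as large as desired, such that (1) has a strange attractor at $\delta=0$, while for all $\delta\in[\delta_1,\delta_2]$ every solution tends to an equilibrium or to one limit cycle.*

### 3.1 A degenerate homoclinic loop

In Sections 3.1 and 3.2, $\delta=0$. At $\varepsilon=0$ the variable $I$ is constant, and the planar system is

$$\dot p=-H_q,\qquad \dot q=H_p,\qquad H=\tfrac14E^2-\tfrac12IE+p .$$

It has a saddle at $z=r$, where $I=r^2+1/r$ and $2r^3>1$. Write $2r^3=1+s^2$ and $s=\tan\psi$ with $0<\psi<\pi/2$. The eigenvalues of the saddle are $\pm s/r$. In this section primes denote $d/d\psi$, so $r'=\frac23rs$.

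On the energy level of the saddle, $u=E-r^2$ satisfies

$$
p=r+\frac{u}{2r}-\frac{u^2}{4},\qquad r^2\dot u^2=u^2\Big[1+s^2-\Big(1-\frac{ru}{2}\Big)^2\Big].
$$

This level consists of an outer loop ($u>0$) and an inner loop ($u<0$). Between the loops, $H$ is smaller than at the saddle. Put $\chi=\pi-\psi$ for the outer loop and $\chi=-\psi$ for the inner loop. The substitution $1-ru/2=\sqrt{1+s^2}\cos\phi$ gives

$$\int u\,dt=4\chi,\qquad \int u^2dt=\frac{8(s+\chi)}{r}.$$

For $\varepsilon>0$,

$$\frac d{dt}\big[H(z,I)-H(r(I),I)\big]=-\varepsilon(pH_p+qH_q)-\tfrac12u\dot I+O(\varepsilon^3).$$

On the loops,

$$
pH_p+qH_q=\tfrac34u^2+\frac{s^2}{2r}u,\qquad \dot I=\varepsilon[n\nu-\Phi+(n-2)u],\qquad \Phi=\frac{n+1+s^2}{r}.
$$

The Melnikov function [8] of each loop is therefore

$$
\mathcal M_\chi=\frac{2(1-2n)s+2(2-n)\chi}{r}-2n\nu\chi .
$$

We use the double loop, outer followed by inner. With $\vartheta=\pi/2-\psi$ and $k=s/\vartheta$, its Melnikov function is

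$$
\mathcal M=\mathcal M_{\pi-\psi}+\mathcal M_{-\psi}=4\vartheta(\Psi-n\nu),\qquad \Psi=\frac{(1-2n)k+2-n}{r}.
$$

The slow motion along the curve of saddles has an equilibrium $\psi_O(n,\nu)$ where $\Phi=n\nu$.

**Lemma 1.** *At $(s,n,\nu)=(s_*,n_*,\nu_*)$,*

$$\Phi=n\nu,\quad \Phi'>0,\quad \mathcal M_{\pi-\psi}<0,\quad \mathcal M=\mathcal M'=0,\quad \mathcal M''>0 .$$

*The map $(n,\nu)\mapsto(\mathcal M,\mathcal M')|_{\psi=\psi_O}$ is nonsingular there.*

*Proof.* At this point $\vartheta=s$, $k=1$ and $1-2n=s^2/2$. Hence $r\Psi=r\Phi=\frac34(2+s^2)=rn\nu$ and $\mathcal M_{\pi-\psi}=-\pi s^2/(2r)$.

The identity $k'=k(1+s^2+k)/s$ gives $k'=(2+s^2)/s$ and $k''=(4+4s^2+2s^4)/s^2$. It follows that

$$
\Psi'=0,\qquad r\Psi''=1-\frac{s^2}{6}+\frac{s^4}{6}>0,\qquad r\Phi'=\tfrac23s(2+2s^2-n)>0 .
$$

Use $(\psi_O,n)$ as parameters. Then

$$
\det\frac{\partial(\Psi-\Phi,\ \Psi')}{\partial(\psi_O,n)}=\det\begin{pmatrix}-\Phi'&-4/r\\ \Psi''&-4/(sr)\end{pmatrix}>0 .\qquad\square
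$$

For small $\varepsilon>0$ the planar system thus has an equilibrium $O$ with eigenvalues $\lambda_1>0>\lambda_2>\lambda_3$. Its divergence is constant, and

$$\lambda_1+\lambda_2+\lambda_3=-(2+n)\varepsilon. \tag{7}$$

As $(\varepsilon,n,\nu)\to(0,n_*,\nu_*)$,

$$
\lambda_1,\,-\lambda_3\to\frac{s_*}{r_*},\qquad -\frac{\lambda_2}{\varepsilon}\to\gamma:=\frac{\Phi'}{I'}=\frac{6+9s_*^2}{4s_*^2}. \tag{8}
$$

By Fenichel's theorem [13], the curve of saddles persists as a slow manifold $\mathcal S\ni O$ with two-dimensional stable and unstable manifolds. These have any prescribed finite smoothness, also in the parameters. Near $O$, $W^s(\mathcal S)=W^s(O)$.

**Lemma 2.** *There is a continuous curve $(n_\varepsilon,\nu_\varepsilon)\to(n_*,\nu_*)$, defined for small $\varepsilon>0$, on which $O$ has a homoclinic orbit with these properties:*

1. *$W^u(\mathcal S)$ and $W^s(O)$ have a quadratic tangency along it.*
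2. *The splitting distance and its first derivative along $W^u(\mathcal S)$ are local coordinates in the $(n,\nu)$-plane.*
3. *The orbit does not lie in the strong stable manifold of $O$.*

*Proof.* At $\varepsilon=0$ take Moser's coordinates $(x,y)$ near the saddle [14]. In them $H-H(r(I),I)=F(xy,I)$, and $\dot x=\lambda x$, $\dot y=-\lambda y$ with $\lambda=\lambda(xy,I)>0$. An $O(\varepsilon)$ change of $(x,y)$ straightens $W^{u}(\mathcal S)$ and $W^s(\mathcal S)$ and gives

$$\dot x=x(\lambda+O(\varepsilon)),\qquad \dot y=-y(\lambda+O(\varepsilon)),\qquad \dot I=O(\varepsilon).$$

On the sections $|x|=\text{const}$ and $|y|=\text{const}$, use $I$ and $\eta=F(xy,I)/\varepsilon$ as coordinates. The estimates below hold in $C^3$ with respect to $(\eta,I,n,\nu)$.

The passage along either loop takes bounded time. For bounded $\eta$ it is the map $(\eta,I)\mapsto(\eta+\mathcal M_\chi,I)+O(\varepsilon)$.

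Next let $\eta$ lie in a compact subset of $(-\infty,0)$. An orbit arriving along the outer loop then leaves along the inner one. For this passage near the saddle, take $\log|x|$ as the independent variable. The equations for $\log|\eta|$ and $I$ have right-hand sides that are $O(\varepsilon)$ together with their derivatives, because $\partial y/\partial\log|\eta|=O(y)$. The interval of integration has length $O(|\log\varepsilon|)$. By Gronwall's inequality, the passage map is the identity plus $O(\varepsilon|\log\varepsilon|)$.

Since $\mathcal M_{\pi-\psi}<0$, these three maps can be composed. The trace $\eta=0$ of $W^u(\mathcal S)$ returns after the double loop with

$$\eta=\mathcal M+O(\varepsilon|\log\varepsilon|).$$

The manifold $W^u(O)$ meets this trace at $\psi=\psi_O+O(\varepsilon)$. Lemma 1 and the implicit function theorem give the curve and properties 1 and 2.

Suppose property 3 fails. Then the orbit tends to $O$ in both time directions at an exponential rate independent of $\varepsilon$. The equation for $I$ in (4) gives

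$$\int_{-\infty}^{\infty}e^{\varepsilon nt}(E-E_O)\,dt=0 .$$

The orbit spends time $O(|\log\varepsilon|)$ between the loops, and meanwhile $I-I_O=O(\varepsilon|\log\varepsilon|)$. So the integral tends to $4(\pi-\psi)-4\psi=8s_*\neq0$, a contradiction. $\square$

**Lemma 3.** *For all small $\varepsilon$ outside a countable set, the eigenvalues of $O$ at $(n_\varepsilon,\nu_\varepsilon)$ are rationally independent.*

*Proof.* For $\varepsilon>0$, the manifolds $W^s(O)$ and $W^u(O)$ depend analytically on the parameters. So does the field of tangent planes to $W^u(\mathcal S)$ along $W^u(O)$, since it is the unstable manifold of a hyperbolic equilibrium of the induced flow on tangent planes. By property 2, the curve of Lemma 2 is analytic for $\varepsilon>0$.

An integer relation $k_1\lambda_1+k_2\lambda_2+k_3\lambda_3=0$ therefore holds either on a discrete set or identically. In the second case, (7) and (8) give $k_1=k_3$ and then $k_1(2+n_*)+(k_2-k_1)\gamma=0$. But

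$$\frac{2+n_*}{\gamma}=\frac{s_*^2(10-s_*^2)}{6+9s_*^2}$$

is irrational. Indeed, $e^{2is_*}=(s_*+i)/(s_*-i)$, so $s_*$ is transcendental by Lindemann's theorem. Hence all $k_j$ vanish. $\square$

### 3.2 Strange attractors without delay

We use two published results.

- Near a nonresonant hyperbolic equilibrium, a smooth family of vector fields can be linearized with any finite smoothness, jointly in variables and parameters (Ilyashenko and Yakovenko [15]).
- Let a smooth family of embeddings of a fixed large box in $\mathbb R^j$, $j\ge2$, be sufficiently $C^3$-close, jointly in variables and parameter, to $(\xi,\zeta)\mapsto(1-b\xi^2,0)$. Then it has a strange attractor for a set of $b$ near $2$ of positive measure (Mora and Viana; Viana [16]).

*Proof of Theorem 1.* Fix $\varepsilon$ as in Lemma 3 and linearize the planar system as $\dot x_j=\lambda_jx_j$. By property 3, we may normalize so that the homoclinic orbit leaves through $\{x_1=1\}$ and returns through $\{x_2=1\}$.

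Put $\ell=\lambda_1/|\lambda_2|$ and $m=\lambda_3/\lambda_2$. Both are large, and (7) gives $m+1-\ell>0$. The point $(x_1,x_3)=(w^\ell,y)$ of $\{x_2=1\}$ reaches $\{x_1=1\}$ at $(x_2,x_3)=(w,yw^m)$. The return map is therefore

$$
\bar w^{\ell}=G(w,yw^m),\qquad \bar y=Y(w,yw^m), \tag{9}
$$

where $(G,Y)$ is the smooth map along the loop.

Locally $W^u(\mathcal S)$ is a bounded invariant graph over the $(x_1,x_2)$-plane. Following orbits backwards until $|x_2|$ has a fixed size shows that $x_3=O(|x_2|^m)$ on it. Lemma 2 thus gives

$$G(w,0)=g_0+g_1w+Kw^2+O(w^3),$$

where $K\ne0$ and $(g_0,g_1)$ are coordinates in the parameter plane.

Take a small $w_0>0$. By the implicit function theorem, choose $g_0,g_1,y_0$ so that $(w_0,y_0)$ is a fixed point of (9) and $\frac{\partial}{\partial w}G(w,y_0w^m)=0$ at $w_0$. Fix $0<\varrho<\min(1,m+1-\ell)$ and put

$$
\sigma=\frac{\ell w_0^{\ell-1}}{K},\qquad w=w_0+\sigma\xi,\qquad y=y_0+\sigma w_0^{-\varrho}\zeta .
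$$

Finally, replace $g_0$ by $g_0-K\sigma^2b$. On compact sets of $(\xi,\zeta,b)$, the two sides of the first equation in (9) are

$$
w_0^\ell+K\sigma^2[\bar\xi+o(1)]\qquad\text{and}\qquad w_0^\ell+K\sigma^2\big[\xi^2-b+O(w_0^{m+1-\ell-\varrho})+o(1)\big].
$$

The second equation gives $\bar\zeta=O(w_0^\varrho)$. The dependence of $\ell$ and $m$ on $b$ contributes only $o(\sigma^2)$. All these estimates can be differentiated three times. After the change $\xi\to-b\xi$, the map (9) converges in $C^3$ to $(1-b\xi^2,0)$ as $w_0\to0$.

It remains to include $z_2$. The return time is $T=|\log w_0|/|\lambda_2|+O(1)$. By Gronwall's inequality, the derivatives up to order five of the full return map near $z_2=0$ are bounded by a fixed power of $1/w_0$.

Put $z_2=w_0^{N}\hat z_2$ with $N$ large. Up to $C^3$-small terms, the full map consists of (9) and $\hat z_2\mapsto\mathcal L\hat z_2$. Here $\mathcal L$ is the solution operator of the linearized $z_2$-equation along the planar orbit. By (4), this linear equation contracts at a rate of at least $\varepsilon/2$.

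The explicit linear flow shows that the planar orbit and $T$ have bounded derivatives in $(\xi,\zeta,b)$, uniformly along the passage. Hence $\mathcal L$ and its derivatives up to order three are $O(T^3e^{-\varepsilon T/2})$, which tends to zero.

The four-dimensional return map thus converges in $C^3$ to $(1-b\xi^2,0,0,0)$, and [16] gives the strange attractors. For $b=3$ the quadratic map has a hyperbolic Cantor set. This gives a horseshoe, which persists on an open set of parameters. $\square$

### 3.3 The global attractor with delay

In the notation (2), condition (5) reads $d\ge d_0$ and $h:=\varepsilon d^2\le h_0$. We take $d_0$ large and $h_0$ small. From now on, constants depend only on $\mathcal P$.

By (4) and the linear equation for $\omega$, all solutions of (3) are ultimately bounded. So there is a compact global attractor $\mathcal A$, formed by the solutions that are bounded on $\mathbb R$.

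**Lemma 4.** *On $\mathcal A$ one has $z_2=0$ and $E+|\omega|\le Cd$. Each solution in $\mathcal A$ satisfies*

$$E\le\omega+\nu\le\frac2n\sup_{\mathbb R}E. \tag{10}$$

*Proof.* Let $L=\sup E$. By (4), $L\le\varepsilon^{-2}$ and

$$\omega+\nu=E+(2-n)\varepsilon\int_0^\infty e^{-\varepsilon nt'}E(t-t')\,dt' .$$

This proves (10). It also gives $|\dot\omega|\le4\sqrt L$, and so $|\omega-\Omega|\le4\varepsilon d\sqrt L+\varepsilon^2L$.

For $X=\omega^2/2+2p$ we obtain

$$
\dot X=-\varepsilon n\omega(\omega+\nu)-2\varepsilon p+2q(\omega-\Omega)-2\hat BM\operatorname{Re}z_2\le\varepsilon[-nX+C(1+dL)] .
$$

Hence $\omega^2\le C(1+dL)$. With (10) this yields $L\le Cd$, and then $|\omega|\le Cd$.

Finally, $|\hat B|L\le C\varepsilon h<\varepsilon$. The last inequality in (4) then forces $z_2\equiv0$ on bounded solutions. $\square$

At an equilibrium, $E(\varepsilon^2+\Omega^2)=1$ with $\Omega=2E/n-\nu-\hat AE$. So there are at most three equilibria.

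Now replace $z,\omega,t$ by $z/\sqrt d,\ \omega/d,\ td$, keeping the same letters. Put $f=d^{-3/2}$ and $\theta=fh$. The planar system becomes

$$
\dot z=(-f\theta+i\Omega)z+if,\qquad \dot\omega=f[2q-\theta n(\omega+\nu/d)],\qquad \Omega=\omega(t-h)-\hat AE. \tag{11}
$$

The attractor lies in a fixed ball of the variables $\mathbf x=(p,q,\omega)$. With

$$v=q-\theta E,\qquad j=\theta[n(\nu/d-I)+(n-2)E],$$

we have $\dot E=2fv$, $\dot I=fj$ and $\dot\omega=f(2v-j)$.

Cut off (11) outside a larger fixed ball, chosen to contain also the compact set of Section 3.5. We use the following result [12]. For a globally Lipschitz equation with small delay $h$, each point lies on a unique entire solution with $\sup_{t\le0}e^{t/h}|\mathbf x(t)|<\infty$. These solutions form the flow of an ordinary differential equation whose Lipschitz constant is bounded independently of $h$. They include all solutions in $\mathcal A$.

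In particular, $|\dot{\mathbf x}(t-t')|\le C|\dot{\mathbf x}(t)|$ for $0\le t'\le h$. Since $\ddot\omega=f(2\dot q-\theta n\dot\omega)$, Taylor's formula with integral remainder gives

$$
\Omega=\omega-\hat AE-\theta(2v-j)+\theta h\,\mathcal R(\mathbf x). \tag{12}
$$

Here $\mathcal R$ is uniformly Lipschitz and $|\mathcal R|\le C|\dot{\mathbf x}|$.

### 3.4 A Lyapunov function created by the delay

Let $\Lambda\subset\mathcal A$ be the compact invariant set of solutions of (11) with $E\le n/8$ for all $t$. By (10), $\Omega\le1/2$ on $\Lambda$.

**Lemma 5.** *There is a continuous function on $\Lambda$ that strictly increases along every nonconstant solution.*

*Proof.* Put $\mathcal N^2=v^2+\dot v^2+j^2$. From (11),

$$\dot p=-\Omega v-\theta(p\dot q-q\dot p),\qquad \dot q=\dot v+2f\theta v. \tag{13}$$

Hence $|\dot{\mathbf x}|\le C\mathcal N$, and $\mathcal N$ vanishes only at equilibria. Differentiating the equation for $q$ gives $|\ddot v|\le C\mathcal N$.

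Let $q_*(p)$ be the small root of $q=\theta(p^2+q^2)$, and let $Q(p)$ be a primitive of $q_*$. Then $v=(q-q_*)(1-\theta(q+q_*))$, so (13) gives

$$q\dot p=\frac{d}{dt}Q(p)-\Omega v^2+O(\theta\mathcal N^2).$$

Using (13) once more,

$$
\frac d{dt}\big(p+\theta pq-2\theta Q\big)=-\Omega v-2\theta\Omega v^2+O(\theta^2\mathcal N^2). \tag{14}
$$

The definition of $j$ gives $(2-n)E=n(\nu/d-I)-j/\theta$. Therefore the function

$$P=\frac1f\Big[\frac{(1-\hat A)E^2}{4}-\frac{IE}{2}-\frac{n(I-\nu/d)^2}{4(2-n)}\Big]$$

satisfies

$$\dot P=(\omega-\hat AE)v+\frac{j^2}{2(2-n)\theta}.$$

Put $V_0=p+\theta pq-2\theta Q+P$ and substitute (12) into the term $-\Omega v$ of (14):

$$
\dot V_0=2\theta(1-\Omega)v^2-\theta vj+\frac{j^2}{2(2-n)\theta}+O(\theta h\mathcal N^2)\ge\frac\theta2(v^2+j^2)-C\theta h\mathcal N^2 .
$$

The decisive term $2\theta v^2$ comes from the delay. To control $\dot v$, note that

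$$\frac d{dt}(v\dot v)\ge\tfrac12\dot v^2-C(v^2+j^2).$$

For small $h$, the function $V=V_0+\theta\sqrt h\,v\dot v$ therefore satisfies $\dot V\ge\frac14\theta\sqrt h\,\mathcal N^2$. $\square$

### 3.5 The limit cycle

By (10), every solution in $\mathcal A\setminus\Lambda$ visits the fixed compact set

$$\mathcal K=\{n/8\le E\le C,\ \ n/16\le\omega\le C\}.$$

**Lemma 6.** *All solutions of the reduced ordinary differential equation that start in $\mathcal K$ tend to one attracting periodic orbit $\Gamma$. On it, $(E,\omega)\to(n/2,1)$ as $d\to\infty$ and $h\to0$.*

*Proof.* On compact subsets of $\{E>0,\ \omega>0\}$, use the coordinates $X=\omega^2/2+2fp$, $I$ and $\varphi=\arg z$. Below, $o(1)$ is understood in the Lipschitz norm as $d\to\infty$ and $h\to0$. From (11),

$$\dot X=2fq(\omega-\Omega)-f\theta[n\omega(\omega+\nu/d)+2fp].$$

Since $|\hat A|/\theta\le\varepsilon$, formula (12) gives $\omega-\Omega=\theta(2q+o(1))$. Hence

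$$
\dot X=f\theta[4E\sin^2\varphi-n\omega^2+o(1)],\qquad \dot I=f\theta[(n-2)E-nI+o(1)],\qquad \dot\varphi=\omega+o(1).
$$

Up to $o(1)$, we have $\omega=\sqrt{2X}$ and $E=I+\sqrt{2X}$. In these two slow coordinates, the return map to $\varphi=0$ is

$$\mathrm{id}+\frac{2\pi f\theta}{\omega}\,(\mathcal F+o(1)),\qquad \mathcal F(E,\omega)=\Big(2E\Big(\frac1\omega-1\Big),\ \frac{2E}{\omega}-n\omega\Big).$$

Along $\mathcal F$, the function $2E-n\log E+\omega^2-2\omega$ has derivative

$$-\frac{2n(\omega-1)^2(\omega+1)}{\omega}\le0 .$$

This bounds $E$ above and away from zero, and bounds $\omega$ above. Also, $\omega$ increases when $\omega^2<2E/n$. So the $\mathcal F$-orbits from $\mathcal K$ stay in a compact subset of the open quadrant.

By LaSalle's principle they tend to $(n/2,1)$. The linearization there has trace $-2n$ and determinant $2n$, so this point is a hyperbolic sink.

For large $d$ and small $h$, the return map is consequently a contraction, in an adapted norm, of a fixed small ball about the sink. By Gronwall's inequality, all orbits from $\mathcal K$ enter this ball within $O(1/(f\theta))$ iterations. The fixed point tends to the sink. Its orbit $\Gamma$ lies where the cutoff is inactive, so it solves (11). $\square$

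*Proof of Theorem 2.* The limit set of any solution of (3) is a compact, invariant, internally chain transitive subset of $\mathcal A$ [17].

If it is not contained in $\Lambda$, it meets $\Gamma$ by Lemma 6. Since $\Gamma$ is an attractor of the flow on $\mathcal A$, chain transitivity forces the limit set to equal $\Gamma$.

If it is contained in $\Lambda$, we use Lemma 5. A strict Lyapunov function with finitely many equilibria admits no internally chain transitive sets other than single equilibria [18, Proposition 6.4].

The cycle is stable in the full phase space. Otherwise, a limit of escaping solutions would give a solution in $\mathcal A$, different from $\Gamma$, that stays near $\Gamma$ for all $t\le0$. The contraction in Lemma 6 excludes this.

Every invariant probability measure is carried by $\Gamma$ and the equilibria, so the topological entropy is zero. Finally, $p_1^2+q_1^2=dE/\kappa^2$ and $\beta=-\kappa d\omega$ in the variables of (11). Lemma 6 and (2) now give (6). $\square$

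## 4 Conclusion

For every tank, including both tanks of [4], there are motors for which an arbitrarily small delay destroys a strange attractor and leaves no chaotic set, attracting or not. The only periodic regime that remains has wave energy $|N_1|\delta/(2\alpha^2)$ to leading order. This gives a quantitative form to the idea in [4] that the delay regulates the exchange of energy.

The proofs require large $\mu_1$ and $|N_1|<2|\alpha|$, so they do not cover the two particular motors computed in [4]. They also do not describe the bifurcations between $\delta=0$ and the interval (5), or the creation of chaos by delay.
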